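\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Superrigid Fano varieties with small alpha invariants]{Birationally superrigid Fano varieties with small alpha invariants}
\author{Claude}
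\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 7$ we construct a birationally superrigid Fano variety of dimension $n$ with alpha invariant $\frac3n$, whose class group is generated by a base point free anticanonical class. This answers a question of Stibitz and Zhuang negatively and shows that their lower bound $\frac1{n+1}$ has the optimal order. We also prove that every rational number in $(0,\frac12]$ is the alpha invariant of a locally factorial, K-stable, birationally superrigid Fano variety.
\end{abstract}

\maketitle

\section{Introduction}

A Fano variety is birationally superrigid when, roughly speaking, none of its movable anticanonical systems is very singular. A basic problem is to decide how much this says about anticanonical divisors that do not move. The problem is closely tied to the conjecture of Odaka--Okada \cite{OO} and Kim--Okada--Won \cite{KOW18} that birational rigidity implies K-stability. Its quantitative form involves Tian's invariant.

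\begin{defn}
Let $X$ be a Fano variety with klt singularities. Its alpha invariant $\alpha(X)$ is the infimum of the log canonical thresholds $\lct(X;D)$ over all effective $\bQ$-divisors $D\sim_\bQ -K_X$.
\end{defn}

Stibitz and Zhuang proved that a birationally superrigid Fano variety with $\alpha(X)>\frac12$ is K-stable, and asked whether this inequality always holds \cite[Theorem 1.2 and Question 1.5]{SZ}. As a first step they proved that $\alpha(X)\ge\frac1{n+1}$ in dimension $n$, provided that $-K_X$ is base point free and generates $\Cl(X)$ \cite[Theorem 1.6]{SZ}. Their criterion has since been applied to smooth complete intersections \cite{Zhu20} and to weighted threefold hypersurfaces \cite{KOW23}. Cheltsov, Sarikyan and Zhuang \cite{CSZ} found birationally superrigid varieties with $\frac12\le\alpha(X)\le\frac12+\epsilon$, and showed that there is no uniform lower bound in the equivariant setting. The question whether $\alpha(X)\ge\frac12$ always holds is listed as open in the survey \cite{DGO}.

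We show that superrigidity gives no uniform lower bound for the alpha invariant, even under the additional hypotheses of \cite[Theorem 1.6]{SZ}.

\begin{thm}\label{thm:main}
Let $n\ge7$ and $3\le j\le\frac n2$ be integers, and put $k=n-j-1$. Let $g(z_1,\dots,z_j)$ be a form of degree $2n$ that defines a smooth hypersurface, and let $h(x_0,\dots,x_k)$ be a general form of degree $2n-2$. Then the double cover of $\bP^n$ given by
\[
X=\big\{w^2=y^2h(x)+y^{2n}+g(z)\big\}\subseteq\bP(1^{n+1},n)
\]
is a birationally superrigid Fano variety with
\[
\alpha(X)=\frac jn .
\]
Moreover, $X$ is locally factorial, $-K_X$ is base point free and generates $\Cl(X)$, and the singular locus of $X$ has codimension $j+1$.
\end{thm}

Taking $j=3$ determines the order of magnitude of the best lower bound.

\begin{cor}\label{cor:order}
Let $\alpha_n$ be the infimum of $\alpha(X)$ over all birationally superrigid Fano varieties of dimension $n$ such that $-K_X$ is base point free and generates $\Cl(X)$. For every $n\ge7$ we have
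\[
\frac1{n+1}\le\alpha_n\le\frac3n .
\]
\end{cor}

Letting $j$ vary, we obtain all rational values that were expected not to occur.

\begin{cor}\label{cor:values}
Every rational number in $(0,\frac12]$ is the alpha invariant of a locally factorial, birationally superrigid Fano variety. The singular locus of this variety can be taken to have arbitrarily large codimension.
\end{cor}

These varieties are not counterexamples to the conjecture on K-stability.

\begin{thm}\label{thm:stable}
The varieties in Theorem \ref{thm:main} are K-stable.
\end{thm}

Thus the conjecture cannot be proved by verifying the hypothesis of the criterion in \cite{SZ}, even for double covers of projective space. Note that every K-semistable Fano variety of dimension $n$ has alpha invariant at least $\frac1{n+1}$ \cite[Theorem 3.5]{FO}. By Theorems \ref{thm:main} and \ref{thm:stable}, assuming superrigidity as well improves this bound by at most a constant factor.

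The main difficulty in Theorem \ref{thm:main} is to exclude maximal singularities over the singular locus, a linear space of dimension up to $n-4$. A weighted degeneration along this locus, followed by a quadratic extension of function fields, turns $X$ into the product of a smooth double space and an affine cone. The extension preserves log discrepancies, and each factor can be treated separately. For the smooth factor we follow an argument of Pukhlikov \cite{Puk05}. The passage to the product is a variant of the product formula for log canonical thresholds \cite{Vie,CS}. On the smooth locus of $X$ we use the classical method for double spaces \cite{Puk13}.

Our results do not determine the best constant in Corollary \ref{cor:order}. The singularities are also essential to the construction, so the following case of the original question is left open.

\begin{que}
Does every smooth birationally superrigid Fano variety satisfy $\alpha(X)>\frac12$?
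\end{que}

\section{Preliminary}

\subsection{Notation and conventions}

The ground field is $\bC$. We follow \cite{Kol} for singularities of pairs and abbreviate log canonical to lc. For a divisorial valuation $v=c\cdot\ord_E$ over a variety $V$, we write $A_V(v)=c\cdot A_V(E)$ for its log discrepancy.

Let $V$ be a normal Gorenstein variety, $\Delta$ an effective $\bQ$-Cartier divisor and $\fz$ a nonzero ideal. We say that $(V,\Delta+\fz)$ is lc if
\[
A_V(v)\ge v(\Delta)+v(\fz)
\]
for all divisorial valuations $v$ centered on $V$. By Bertini's theorem on a log resolution, this is equivalent to $(V,\Delta+\dv\ell)$ being lc for a general linear combination $\ell$ of generators of $\fz$. For fixed $\fz$, the condition is preserved by taking convex combinations of boundaries.

We use inversion of adjunction in the following form \cite{Kaw}. If $T\subseteq V$ is a normal Cartier divisor that is not a component of $\Delta$, and $(T,\Delta|_T)$ is lc, then $(V,T+\Delta)$ is lc near $T$. In particular, suppose that a family of pairs is trivial over $\bA^1\setminus\{0\}$ and that its central fiber is lc at a point fixed by the trivialization. Then the general fiber is lc at that point.

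We also need the standard criterion for weighted cones.

\begin{lem}\label{lem:weighted}
Let $V\subseteq\bA^N$ be a normal hypersurface that is homogeneous of degree $d$ for positive integral weights $a_1,\dots,a_N$. Let $f\ne0$ be a homogeneous function on $V$ and let $c\ge0$. If $(V,c\dv f)$ is lc away from the origin and $c\deg f\le\sum a_i-d$, then $(V,c\dv f)$ is lc.
\end{lem}

Indeed, the weighted blowup of the origin is, locally and up to a finite quotient, the product of $\bA^1$ with a slice to the $\bC^*$-action on $V\setminus\{0\}$. The inequality says that the exceptional divisor has coefficient at most one in the crepant pullback.

Finally, let $V\to\bP^N$ be a double cover and let $L$ be the pullback of the hyperplane class. The members of $|L|$ through a point $p$ have finitely many common points. Hence every effective cycle $\Gamma$ of pure dimension $i$ satisfies
\begin{equation}\label{eq:mult}
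\mult_p\Gamma\le(\Gamma\cdot L^i).
\end{equation}

\subsection{K-stability}

For a log Fano pair $(V,\Delta)$, put $L=-(K_V+\Delta)$. For a prime divisor $E$ over $V$ set
\[
S_L(E)=\frac1{\vol(L)}\int_0^\infty\vol(L-tE)\,\mathrm{d}t,
\qquad
\delta(V,\Delta)=\inf_E\frac{A_{V,\Delta}(E)}{S_L(E)}.
\]
The pair is K-semistable if and only if $\delta(V,\Delta)\ge1$, and it is K-stable if $\delta(V,\Delta)>1$ \cite{FO,BJ}.

\begin{thm}[\cite{LZ,Zhu21}]\label{thm:cover}
Let $\pi\colon X\to V$ be a finite Galois cover from a klt Fano variety, with $K_X=\pi^*(K_V+\Delta)$. Then $X$ is K-polystable if and only if $(V,\Delta)$ is K-polystable.
\end{thm}

A K-polystable Fano variety with finite automorphism group is K-stable.

\subsection{Birational superrigidity}

Let $X$ be a $\bQ$-factorial terminal Fano variety of Picard number one. It is birationally superrigid if all birational maps from $X$ to Mori fiber spaces are isomorphisms. We use the Noether--Fano criterion and the local inequalities of Pukhlikov and Corti; see \cite{Cor,Puk13}.

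\begin{thm}\label{thm:NF}
Let $X$ be as above.
\begin{enumerate}
\item Suppose that $(X,\frac1m\cM)$ is canonical whenever $\cM$ is a movable linear system with $\cM\sim_\bQ-mK_X$. Then $X$ is birationally superrigid.
\item Let $W$ be the center of an exceptional divisor with negative discrepancy for such a pair $(X,\frac1m\cM)$, and assume that $X$ is smooth at the generic point of $W$. Then $\mult_W\cM>m$. If $W$ has codimension at least three, then moreover $\mult_W(M_1\cdot M_2)>4m^2$ for general $M_1,M_2\in\cM$.
\end{enumerate}
\end{thm}

\section{Proofs}

Throughout this section we keep the notation of Theorem \ref{thm:main}. The assumptions on $n$ and $j$ give $k\ge3$. We impose the following generality condition on $h$.

\begin{itemize}
\item[($*$)] The hypersurface $\{h=0\}\subseteq\bP^k$ is smooth, and none of its hyperplane sections has a point of multiplicity at least three.
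\end{itemize}

The pairs formed by a hyperplane and a point on it depend on $2k-1$ parameters. For a fixed pair, multiplicity at least three imposes $\binom{k+1}2>2k-1$ conditions on $h$. So ($*$) holds for general $h$.

Put $F=y^2h+y^{2n}+g$. Let $\pi\colon X\to\bP^n$ be the double cover, $B=\{F=0\}$ its branch divisor and $H$ the pullback of the hyperplane class. Then $-K_X\sim H$ and $(H^n)=2$.

Suppose that all partial derivatives of $F$ vanish at a point. Then $z=0$. If $y\ne0$, we also get $x=0$, and then $\partial F/\partial y\ne0$, a contradiction. Hence the singular locus of $X$ is
\[
Z=\{y=z_1=\dots=z_j=w=0\}\cong\bP^k,
\]
and the affine cone over $X$ is a hypersurface whose singular locus has codimension $j+1\ge4$. A complete intersection local ring that is regular in codimension three is factorial \cite[XI, Corollaire 3.14]{SGA2}. So the graded coordinate ring of $X$ is factorial. It follows that $X$ is locally factorial and $\Cl(X)=\bZ H$. The divisor that will compute $\alpha(X)$ is
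\[
D=\{y=0\}\in|H|.
\]
It is prime, and it is smooth away from $Z$.

We compare a neighborhood of $Z$ with the product of the two varieties
\[
Y=\{\tau^2=h(x)\}\subseteq\bP(1^{k+1},n-1),
\qquad
C=\{w^2=u^2+g(z)\}\subseteq\bA^{j+2}.
\]
Let $L$ be the pullback to $Y$ of the hyperplane class of $\bP^k$. We grade $\bC[C]$ by $\deg z_i=1$ and $\deg u=\deg w=n$. We write $\fz$ for the ideal generated by $z_1,\dots,z_j$, on any of the varieties considered.

\begin{lem}\label{lem:Y}
The pair $(Y,S)$ is lc for every effective $\bQ$-divisor $S\sim_\bQ L$.
\end{lem}

\begin{proof}
The variety $Y$ is smooth of dimension $k\ge3$, and $\Cl(Y)=\bZ L$ by the factoriality theorem just quoted. In particular every member of $|L|$ is prime. By convexity we may assume that the support of $S$ is irreducible. Fix $p\in Y$.

Suppose first that $p$ lies on the ramification divisor. Let $T\in|L|$ be the pullback of the tangent hyperplane to $\{h=0\}$ at the image of $p$. In suitable local coordinates $t_1,\dots,t_{k-1},\tau$ on $Y$, the equation of $T$ is
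\[
\tau^2-q(t_1,\dots,t_{k-1})+(\text{terms of order at least }3)=0,
\]
where the quadratic form $q$ is nonzero by ($*$). A general surface through $p$ meets $T$ in a node, so $(Y,T)$ is lc at $p$. If $S\ne T$, then \eqref{eq:mult} gives
\[
2\mult_pS\le\mult_p(S\cdot T)\le2,
\]
and again $(Y,S)$ is lc at $p$.

Now suppose that $Y\to\bP^k$ is \'etale at $p$ and that $(Y,S)$ is not lc at $p$. Choose $c<1$ such that $(Y,cS)$ is not lc at $p$. Then $\mu=c\mult_pS$ satisfies $1<\mu<2$, by \eqref{eq:mult}. Let $\tilde Y$ be the blowup of $p$, with exceptional divisor $E\cong\bP^{k-1}$, and let $\tilde S$ be the strict transform of $S$. Denote by $N$ the intersection of $E$ with the non-klt locus of $(\tilde Y,c\tilde S+(\mu-1)E)$.

Let $\Sigma$ be the preimage of a general plane through the image of $p$. By inversion of adjunction, $(\Sigma,cS|_\Sigma)$ is not lc at $p$. On the blowup of $\Sigma$ at $p$, the non-klt locus of the crepant pullback meets the exceptional curve in a nonempty connected set, by the connectedness theorem \cite[Theorem 7.4]{Kol}. Since $\mu<2$, this set is one point. By Bertini's theorem, $N$ therefore meets a general line of $E$ in exactly one point, so $N$ contains a hyperplane $\Pi\subseteq E$. As the pair is not klt at the points of $\Pi$, we have $c\mult_\Pi\tilde S+\mu-1\ge1$. Thus
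\[
\mult_pS+\mult_\Pi\tilde S\ge\frac2c>2.
\]
Let $T\in|L|$ be the member through $p$ with projectivized tangent space $\Pi$. It is smooth at $p$, so $T\ne S$. Hence
\[
\mult_p(S\cdot T)\ge\mult_pS+\mult_\Pi\tilde S>2,
\]
which contradicts \eqref{eq:mult}.
\end{proof}

\begin{lem}\label{lem:C}
The following pairs are lc:
\begin{enumerate}
\item $(C,\frac1m\dv f+\fz)$, where $f\in\bC[C]$ is nonzero and homogeneous of degree at most $m$;
\item $(C,\frac jn\dv u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $C$ and $\dv u$ are smooth away from the origin. The sum of the weights minus the degree of $C$ equals $j$. So (2) follows from Lemma \ref{lem:weighted}.

By homogeneity it suffices to prove (1) at the origin. Put $a=w+u$ and $b=w-u$, so that $C=\{ab=g(z)\}$. The $\bC^*$-action $(a,b,z)\mapsto(ta,t^{-1}b,z)$ fixes the origin and $\fz$. Its weight spaces in $\bC[C]$ are $a^i\bC[z]$ and $b^i\bC[z]$ for $i\ge0$. Degenerating $f$ to its component of lowest weight, and exchanging $a$ and $b$ if necessary, we may assume that
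\[
f=a^ip(z),\qquad ni+\deg p\le m.
\]

Let $\ell$ be a general linear form in $z$. Then $C'=C\cap\{\ell=0\}$ is the normal hypersurface $\{ab=g'\}$, where $g'$ is a form of degree $2n$ in $j-1\ge2$ variables with an isolated singularity. Let $p'\ne0$ be the restriction of $p$. By inversion of adjunction and convexity, it is enough to show that
\[
\Big(C',\frac1n\dv a\Big)\qquad\text{and}\qquad\Big(C',\frac1{\deg p'}\dv p'\Big)
\]
are lc at the origin. The second pair is omitted if $p'$ is constant.

Consider the first pair. Where $b\ne0$, we can eliminate $a=g'/b$, and the log canonical threshold of $g'$ is $\frac{j-1}{2n}\ge\frac1n$. At points with $a=b=0$ and $z\ne0$, both $C'$ and $\dv a$ are smooth. So the pair is lc away from the origin. Since $\frac1n\deg a=1\le j-1$, it is lc by Lemma \ref{lem:weighted}.

For the second pair, we cut by $j-2$ further general linear forms in $z$. The result is the toric surface $\{ab=z^{2n}\}$ with its toric boundary $\dv z$. This pair is lc, and we conclude by inversion of adjunction.
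\end{proof}

\begin{lem}\label{lem:product}
Let $0\le d,e\le m$ and let $\sigma\in H^0(Y,dL)\otimes\bC[C]_e$ be nonzero. Then $(Y\times C,\frac1m\dv\sigma+\fz)$ is lc.
\end{lem}

\begin{proof}
Let $v$ be a divisorial valuation centered on $Y\times C$. Its restriction to $\bC(C)$ is trivial or divisorial. By Lemma \ref{lem:Y} and inversion of adjunction, the pair is lc near a general fiber $Y\times\{c\}$. This settles the first case.

In the second case, the restriction is a multiple of $\ord_E$ for a prime divisor $E$ on a resolution $\tilde C\to C$, and the center of $v$ on $Y\times\tilde C$ dominates $E$. Write $\sigma=\sum\sigma_i\otimes f_i$, with the $\sigma_i$ linearly independent and the $f_i$ nonzero. The pullback of $\dv\sigma$ is $\mu(Y\times E)+S'$, where $\mu=\min_i\ord_Ef_i$ and $S'$ does not contain $Y\times E$. Over the generic point of $E$, the crepant pullback of our pair has boundary
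\[
\Big(1-A_C(E)+\frac\mu m+\ord_E\fz\Big)(Y\times E)+\frac1mS'.
\]
The first coefficient is at most one by Lemma \ref{lem:C}(1). For a general point $c\in E$, the restriction of $S'$ to $Y\times\{c\}$ belongs to $|dL|$. Since $d\le m$, Lemma \ref{lem:Y} and inversion of adjunction show that $(Y\times\tilde C,Y\times E+\frac1mS')$ is lc near $Y\times\{c\}$. The required inequality for $v$ follows.
\end{proof}

We can now control all anticanonical divisors along the singular locus of $X$.

\begin{prop}\label{prop:Z}
The following pairs are lc in a neighborhood of $Z$:
\begin{enumerate}
\item $(X,S+\fz)$, where $S\sim_\bQ H$ is effective and does not contain $D$;
\item $(X,\frac jnD)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S=\frac1m\dv s$, where $s$ is a form of degree $m$ that is at most linear in $w$. Assign \emph{weights} $0,1,n,n$ to $x_i,z_i,y,w$ respectively. Let $s_0$ be the part of $s$ of lowest weight, and let $e$ be this weight. Since $S$ does not contain $D$, some monomial of $s$ does not involve $y$. The weight of such a monomial is at most its degree, so
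\begin{equation}\label{eq:e}
e\le m.
\end{equation}

We first degenerate $X$. Consider the family
\[
X_t=\big\{w^2=y^2h+t^{2n^2-2n}y^{2n}+g,\ \ x\ne0\big\},
\qquad
s_t=t^{-e}s(x,t^ny,tz,t^nw).
\]
For $t\ne0$, the indicated rescaling identifies $(X_t,\dv s_t)$ with an open subset of $(X,\dv s)$. It preserves $\fz$ and $\dv y$, and fixes $Z$ pointwise. The central fiber $X_0$ is singular only along $Z$, so it is normal, and $s_0$ is nonzero on it. It is therefore enough to prove that
\begin{equation}\label{eq:central}
\Big(X_0,\frac1m\dv s_0+\fz\Big)\quad\text{and}\quad\Big(X_0,\frac jn\dv y\Big)\quad\text{are lc.}
\end{equation}

Next we pass to $Y\times C$. It suffices to work on one chart, say $U=X_0\cap\{x_0=1\}$. The substitution $y=u/\tau$ makes $\bC(Y\times C)$ a quadratic extension of $\bC(U)$. Write $\mathrm dx=\mathrm dx_1\wedge\dots\wedge\mathrm dx_k$ and $\mathrm dz=\mathrm dz_1\wedge\dots\wedge\mathrm dz_j$. Since $\tau$ is algebraic over $\bC(x)$, we have
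\[
\frac{\mathrm dx\wedge\mathrm dy\wedge\mathrm dz}{w}
=\frac{\mathrm dx}{\tau}\wedge\frac{\mathrm du\wedge\mathrm dz}{w}.
\]
The left side generates the canonical sheaf of $U$, and the right side generates that of $Y\times C$ on the chart $x_0=1$.

Let $v$ be a divisorial valuation centered on $U$, and let $\tilde v$ be an extension of $v$ to $\bC(Y\times C)$. Then $\tilde v$ is nonnegative on $\tau$ and on $u=y\tau$, so it is centered on this chart of $Y\times C$. The equality of forms and the ramification formula give
\begin{equation}\label{eq:crepant}
A_{X_0}(v)=A_{Y\times C}(\tilde v).
\end{equation}
By Lemma \ref{lem:C}(2), it follows that $A_{X_0}(v)\ge\frac jn\tilde v(u)\ge\frac jnv(y)$. This proves the second assertion of \eqref{eq:central}.

For the first assertion, put $r=\lfloor e/n\rfloor$ and
\[
\sigma=\tau^r\,s_0(x,u/\tau,z,w)\ne0.
\]
Every monomial $x^\beta y^iz^\gamma w^\epsilon$ of $s_0$ satisfies
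\[
|\beta|+i+|\gamma|+n\epsilon=m,\qquad ni+|\gamma|+n\epsilon=e.
\]
Hence $i\le r$ and $|\beta|=m-e+(n-1)i$. The corresponding term of $\sigma$ is
\[
x^\beta\tau^{r-i}\cdot u^iz^\gamma w^\epsilon.
\]
Its second factor has degree $e$. Its first factor has degree
\[
d=m-e+(n-1)r\le m,
\]
which does not depend on the monomial. So $\sigma\in H^0(Y,dL)\otimes\bC[C]_e$, and by \eqref{eq:e} we may apply Lemma \ref{lem:product}. Together with \eqref{eq:crepant}, this gives
\[
A_{X_0}(v)\ge\frac1m\tilde v(\sigma)+\tilde v(\fz)\ge\frac1mv(s_0)+v(\fz),
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions in the last sentence of the theorem were proved at the beginning of this section.

Let $E$ be a prime divisor over $X$ whose center lies in $Z$, so that $\ord_E\fz\ge1$. By Proposition \ref{prop:Z}(1),
\begin{equation}\label{eq:canonical}
A_X(E)\ge\ord_ES+1
\end{equation}
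for every effective $S\sim_\bQ H$ that does not contain $D$. Taking $S=\dv z_1$ gives $A_X(E)\ge2$. Hence $X$ is terminal.

Let $\cM\subseteq|mH|$ be a movable linear system. Suppose that $(X,\frac1m\cM)$ is not canonical, and let $W$ be the center of an exceptional divisor with negative discrepancy. A general member of $\cM$ does not contain $D$, so \eqref{eq:canonical} shows that $W\not\subseteq Z$. For general $M_1,M_2\in\cM$, the cycle $M_1\cdot M_2$ has degree $2m^2$. By Theorem \ref{thm:NF}(2) and \eqref{eq:mult}, $W$ has codimension two and $\mult_W\cM>m$. From
\[
2m^2\ge(\mult_W\cM)^2\,(W\cdot H^{n-2})
\]
we see that $W$ has degree one. Thus $\pi$ maps $W$ isomorphically onto a linear space $\Lambda\cong\bP^{n-2}$.

We claim that $\Lambda\not\subseteq B$. Otherwise $F=l_1F_1+l_2F_2$, where $l_1,l_2$ are the equations of $\Lambda$. Then $B$ is singular along $\Lambda\cap\{F_1=F_2=0\}$, which has dimension at least $n-4$. This forces $j=3$ and $\pi(Z)\subseteq\Lambda$, so $l_1$ and $l_2$ involve only $y$ and $z$. Since $h$ is not constant, the identity $F|_\Lambda=0$ now implies $y|_\Lambda=0$. Hence the smooth plane curve $\{g=0\}$ contains a line, which is absurd.

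It follows that $\pi^{-1}(\Lambda)$ has two components. Let $l\subseteq\Lambda$ be a general line and let $P$ be a general plane containing $l$. Since $\dim Z\le n-4$, both are disjoint from $\pi(Z)$. The surface $\Sigma=\pi^{-1}(P)$ is smooth. Away from $l$ this is Bertini's theorem, and at the finitely many points of $l\cap B$ the plane $P$ is transverse to $B$.

We have $H|_\Sigma\sim\Gamma+\Gamma'$, where $\Gamma\subseteq W$ and $\Gamma'$ are the two smooth rational curves over $l$. As $K_\Sigma\sim(n-3)H|_\Sigma$, adjunction gives $(\Gamma')^2=1-n$, and therefore $\Gamma\cdot\Gamma'=n$. Write
\[
\frac1mM_1|_\Sigma=a\Gamma+a'\Gamma'+R,
\]
where $R$ is effective and contains neither curve. Then $a\ge\frac1m\mult_W\cM>1$. Intersecting with $H$ and with $\Gamma'$ gives
\[
a+a'\le2,\qquad na\le1+(n-1)a'.
\]
These inequalities imply $a\le1$, a contradiction. By Theorem \ref{thm:NF}(1), $X$ is birationally superrigid.

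It remains to compute $\alpha(X)$. Since $\Cl(X)=\bZ H$, every effective divisor $\bQ$-linearly equivalent to $H$ is a convex combination of $D$ and an effective divisor $S\sim_\bQ H$ that does not contain $D$. Both $(X,\frac jnD)$ and $(X,\frac jnS)$ are lc near $Z$ by Proposition \ref{prop:Z}. They are lc on the smooth locus because $\frac jn\le\frac12$, and $D$ and $S$ have multiplicity at most two by \eqref{eq:mult}. Thus $\alpha(X)\ge\frac jn$.

Conversely, let $v$ be the monomial valuation on $\bP^n$ at the generic point of $\pi(Z)$ with $v(y)=n$ and $v(z_i)=1$. Then $A_{\bP^n}(v)=n+j$ and $v(F)=2n$. Since $K_X=\pi^*(K_{\bP^n}+\frac12B)$, an extension $\tilde v$ of $v$ to $\bC(X)$ satisfies
\[
A_X(\tilde v)=A_{\bP^n}(v)-\tfrac12v(F)=j,\qquad\tilde v(D)=n.
\]
Hence $\alpha(X)\le\lct(X;D)\le\frac jn$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:order} and \ref{cor:values}]
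The lower bound for $\alpha_n$ is \cite[Theorem 1.6]{SZ}, and the upper bound is Theorem \ref{thm:main} with $j=3$. Given a rational number $\frac ab\in(0,\frac12]$, apply Theorem \ref{thm:main} with $j=Na$ and $n=Nb$ for any integer $N\ge4$. The resulting variety has alpha invariant $\frac ab$, and its singular locus has codimension $Na+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We first compute the log canonical threshold of $B$, which is smooth away from $\pi(Z)$. Near a point of $\pi(Z)$, its equation is the sum of $y^2(h+y^{2n-2})$ and $g$, two functions in disjoint sets of variables. The first defines a divisor with simple normal crossing support and has threshold $\frac12$. The second has threshold $\frac j{2n}$. The threshold of such a sum is the minimum of one and the sum of the two thresholds \cite[Proposition 8.21]{Kol}. Therefore
\[
\lct(\bP^n;B)=\frac{n+j}{2n}.
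\]
The divisor $-(K_{\bP^n}+\frac12B)$ is the hyperplane class. Since $\bP^n$ is K-semistable, every prime divisor $E$ over $\bP^n$ satisfies
\[
A_{\bP^n}(E)-\frac12\ord_EB\ \ge\ \frac j{n+j}\,A_{\bP^n}(E)\ \ge\ \frac{j(n+1)}{n+j}\,S_{\mathcal O(1)}(E).
\]
Thus $\delta(\bP^n,\frac12B)\ge\frac{j(n+1)}{n+j}>1$, and $X$ is K-polystable by Theorem \ref{thm:cover}.

If the linear algebraic group $\mathrm{Aut}(X)$ were infinite, it would contain $\mathbb G_a$ or $\mathbb G_m$. Then $X$ would be birational to $\bP^1\times X'$ for some smooth projective variety $X'$, contrary to superrigidity. So $\mathrm{Aut}(X)$ is finite and $X$ is K-stable.
\end{proof}

\end{document}
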